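\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\gl}{\lambda}
\newcommand{\gd}{\delta}
\newcommand{\gs}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Vanishing discount with nonconvex coupling]{The vanishing discount problem for monotone systems of Hamilton-Jacobi equations: a sharp condition on nonconvex couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

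\begin{abstract}
We prove that the solutions of a coercive, monotone, discounted system of Hamilton-Jacobi equations converge as the discount factor vanishes, provided that the limit system is solvable and the Hamiltonians become convex after an exponential change of the coupling variables. This replaces the joint convexity in the gradient and the unknown that was required so far. It covers, for instance, all strictly cooperative couplings of class $C^{1,1}$. The condition is also necessary: in dimension at least two, an irreducible $C^1$ coupling whose Jacobian has zero row sums yields convergence for all convex coercive Hamiltonians with solvable limit system if and only if it is exponentially convex. In particular, $C^{1,1}$ cannot be replaced by $C^{1,\alpha}$ for any $\alpha<1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the $m$-system
\[\tag{P$_\gl$}\label{Pl}
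\gl v_i^\gl+H_i(x,Dv_i^\gl,v^\gl)=0\ \ \text{ in }\T^n,\quad i\in\I:=\{1,\dots,m\},
\]
where $\gl\ge0$ is the discount factor, $\T^n$ is the flat torus, and $H_i\in C(\T^n\times\R^n\times\R^m)$. Solutions are meant in the viscosity sense. The question is whether the whole family $v^\gl=(v^\gl_i)_{i\in\I}$ converges as $\gl\to0+$.

For a single equation with a convex coercive Hamiltonian $H(x,p)$, convergence was proved by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}, and Ziliotto \cite{Zi} showed that it may fail without convexity. Scalar equations with a nonlinear discount term are treated in \cite{GMT,CCIZ,CFZZ,NZ}. In those works the limit equation does not contain the unknown itself.

For systems, Davini and Zavidovique \cite{DZ} settled the case of a constant linear coupling. Ishii \cite{I1} proved convergence when $H_i=h_i(x,p)+(B(x)u)_i$, where $B(x)$ is a monotone matrix and $h_i$ is a coercive Hamiltonian of the form
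\[\tag{H}\label{H}
h_i(x,p)=\max_{\xi\in\Xi}\,[-g_i(x,\xi)\cdot p-L_i(x,\xi)],
\]
with $\Xi$ a compact metric space and $g_i,L_i$ continuous. The most general theorem known to us is that of Ishii and Jin \cite{IJ}, where $H_i(x,p,u)$ is jointly convex in $(p,u)$. They attribute the convexity in $u$ to technical limitations. Ishii \cite{I2,I3} later showed, following \cite{Zi}, that it cannot simply be dropped: his examples are convex in $p$ and have nonsmooth, nonconvex couplings. These results leave open which nonconvex couplings allow convergence.

We answer this question by means of a condition that we call exponential convexity, stated as \eqref{X} below. Theorem~\ref{main} says that it suffices for convergence. The theorem contains the convergence theorems of \cite{I1,IJ}, and it applies to wide classes of Hamiltonians with no convexity in $u$ (Corollary~\ref{cases}). Theorem~\ref{iff} is a converse. If $n\ge2$ and $f$ is any irreducible $C^1$ coupling, invariant under addition of constants, which is not exponentially convex, then convergence fails for $H_i=h_i(x,p)+f_i(u)$ with suitable $h_i$ of the form \eqref{H}. Thus convergence can fail for polynomial couplings, and for strictly cooperative couplings of class $C^{1,\alpha}$, $\alpha<1$.

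The proofs in \cite{DZ,I1,IJ} rest on Mather measures, as does the recent short proof of the scalar theorem in \cite{NZ}. Our convergence proof uses only the comparison principle, applied to an exponential mean of two subsolutions. Averaging subsolutions and the Hopf-Cole change of variables are classical devices, and an exponential transformation was applied to quasiconvex scalar Hamiltonians in \cite{GMT}. The proof of the converse shares with \cite{Zi,I2,I3} the idea of producing different behavior along two interlaced sequences of discount factors. There the oscillation is built into the nonlinearity. Here the coupling is prescribed, and the oscillation has to be produced by the dynamics in $x$.

We now state the hypotheses. The first three are coercivity, monotonicity and solvability, as in \cite{IJ}. We write $\1=(1,\dots,1)\in\R^m$, compare vectors componentwise, and use $\|\cdot\|$ for the supremum over all components and all points.
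\begin{gather*}
\tag{C}\label{C}
\lim_{|p|\to\infty}\ \inf_{x\in\T^n,\,\|u\|\le R}H_i(x,p,u)=\infty\quad\text{for all }i\in\I,\ R>0.\\
\tag{M}\label{M}
H_k(x,p,u)\ge H_k(x,p,v)\quad\text{whenever }u_k-v_k=\max_{i\in\I}(u_i-v_i)\ge0.\\
\tag{E}\label{E}
\text{Problem (P$_0$) has a solution in }C(\T^n)^m.
\end{gather*}
Condition \eqref{E} is necessary for uniform convergence, by the stability of viscosity solutions.

Write $i\to j$ if $H_i$ actually depends on $u_j$, and say that $j$ is \emph{accessible} from $i$ if $j=i$ or there is a chain $i\to\cdots\to j$. Mutual accessibility partitions $\I$ into \emph{classes}. Let $\I_i$ be the class of $i$ with $i$ itself removed. We call $H$ \emph{exponentially convex} if
\[\tag{X}\label{X}
\left\{\ \begin{minipage}{0.82\textwidth}
for each $R>0$ there is $K>0$ such that, for every $i\in\I$, on the set $|p|\le R$, $\|u\|\le R$, the function $H_i(x,p,u)$ is convex in the variables $\big(p,(e^{Ku_j})_{j\in\I_i}\big)$ when $x$ and the remaining components of $u$ are fixed.
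\end{minipage}\right.
\]
This condition implies convexity in $p$. It says nothing about the dependence of $H_i$ on $u_i$, or on components outside the class of $i$.

We shall use two known facts. First, for continuous Hamiltonians convex in $p$, a Lipschitz function is a subsolution if and only if it satisfies the corresponding inequality almost everywhere (see \cite{BC}). The second is the following result, for which we refer to \cite[Theorem 2]{IJ} and \cite{IK}.

\begin{theorem}\label{comp}
Assume \eqref{C} and \eqref{M}, and let $\gl>0$. Then \eqref{Pl} has a unique solution $v^\gl\in\Lip(\T^n)^m$. Every continuous subsolution of \eqref{Pl} lies below $v^\gl$, and every continuous supersolution lies above it.
\end{theorem}

Section 2 gives a criterion for \eqref{X}, and Section 3 proves the convergence theorem. Section 4 states the converse and prepares its proof, which occupies Sections 5 and 6.

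\section{Exponentially convex Hamiltonians}

Condition \eqref{M} implies that $H_i$ is nonincreasing in $u_j$ for $j\ne i$, and that $t\mapsto H_i(x,p,u+t\1)$ is nondecreasing. The next proposition shows that strict decrease in $u_j$ compensates for any bounded defect of convexity in that variable.

\begin{proposition}\label{crit}
Assume \eqref{M}. Suppose that for each $R>0$ and $i\in\I$ there are constants $C,c>0$ and a possibly empty set $\J\subset\I_i$ such that, for $x\in\T^n$, $|p|\le R$ and $\|u\|\le R$,
\begin{itemize}
\item[(a)] $H_i+C\sum_{j\in\J}u_j^2$ is convex in $(p,(u_j)_{j\in\I_i})$;
\item[(b)] $H_i+cu_j$ is nonincreasing in $u_j$ for every $j\in\J$.
\end{itemize}
Then \eqref{X} holds.
\end{proposition}

\begin{proof}
Fix $R$, $i$, $x$ and any $K>2C/c$. Take two points $(p,u)$, $(p',u')$ of the set in question with $u_j=u_j'$ for $j\notin\I_i$. Let $(\bar p,\bar u)$ be their midpoint and $\Delta=(u-u')/2$. Their midpoint in the variables of \eqref{X} is $(\bar p,\hat u)$, where
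\[
\hat u_j=\bar u_j+K^{-1}\log\cosh(K\Delta_j)\ge\bar u_j.
\]
By \eqref{M}, (b) and (a),
\[
H_i(x,\bar p,\hat u)\le\frac{H_i(x,p,u)+H_i(x,p',u')}2+\sum_{j\in\J}\Big(C\Delta_j^2-\frac cK\log\cosh(K\Delta_j)\Big).
\]
Since $cK/2>C$, the sum is nonpositive when $\Delta$ is small. A continuous function on a convex set that satisfies the midpoint inequality for all sufficiently close pairs of points is convex.
\end{proof}

\section{Convergence of the discounted solutions}

\begin{theorem}\label{main}
Assume \eqref{C}, \eqref{M}, \eqref{E} and \eqref{X}. Then, as $\gl\to0+$, the solutions $v^\gl$ of \eqref{Pl} converge uniformly on $\T^n$ to a solution of \emph{(P$_0$)}.
\end{theorem}

\begin{lemma}\label{bounds}
Assume \eqref{C} and \eqref{M}, and let $v_0$ be a continuous solution of \emph{(P$_0$)}. Then $\|v^\gl\|\le2\|v_0\|$ for all $\gl>0$, and $(v^\gl)_{0<\gl\le1}$ is equi-Lipschitz.
\end{lemma}

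\begin{proof}
We argue as in \cite{I1}. By \eqref{M}, the functions $v_0+\|v_0\|\1\ge0$ and $v_0-\|v_0\|\1\le0$ are a supersolution and a subsolution of \eqref{Pl}. Theorem~\ref{comp} gives the first claim, and the second then follows from \eqref{C}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R$ bound $\|v^\gl\|$ and the Lipschitz constants of the $v_i^\gl$ for $0<\gl\le1$. Let $K$ be the constant in \eqref{X} for the radius $R+1$. The family $(v^\gl)_{0<\gl\le1}$ is relatively compact in $C(\T^n)^m$, and its accumulation points as $\gl\to0+$ solve (P$_0$).

Accessibility is a partial order on the classes, and we use induction along it. Fix a class $\J$, and let $\J'$ be the possibly empty set of indices outside $\J$ that are accessible from $\J$. Assume that $v_l^\gl$ converges uniformly for $l\in\J'$. The equations indexed by $\J\cup\J'$ form a closed system satisfying \eqref{C} and \eqref{M}, so we discard all other components. The equations indexed by $\J'$ do not involve the components in $\J$.

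It suffices to show that every accumulation point $u$ satisfies
\begin{equation}\label{goal}
\liminf_{\gd\to0+}v_j^\gd\ge u_j\quad\text{on }\T^n\text{ for }j\in\J,
\end{equation}
since any two accumulation points then have the same components in $\J$.

Fix $\eta\in(0,1)$. Choose $\gl\in(0,1]$ so that $w:=v^\gl$ satisfies $\|w-u\|\le\eta$, and so that $\|v_l^\gd-u_l\|\le\eta$ for all $l\in\J'$ and $\gd\le\gl$. For $0<\gd<\gl$ put $\theta=\gd/\gl$ and
\[
z_j=\frac1K\log\big((1-\theta)e^{Ku_j}+\theta e^{Kw_j}\big),\qquad j\in\J.
\]
Each $z_j$ is Lipschitz and lies between $u_j$ and $w_j$. With $c=3\eta+R(e^{K\eta}-1)$, define
\[
\tilde z_j=z_j-c\quad(j\in\J),\qquad \tilde z_l=v_l^\gd\quad(l\in\J').
\]
We claim that $\tilde z$ is a subsolution of (P$_\gd$). Only the equations with index $i\in\J$ need checking.

Fix $i\in\J$ and a point $x$ where $u_i$ and $w_i$ are differentiable. All functions below are evaluated at $x$. Put $t=\theta e^{K(w_i-z_i)}$. Then $1-t=(1-\theta)e^{K(u_i-z_i)}$, so $0<t<1$ and
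\begin{equation}\label{mix}
\begin{aligned}
Dz_i&=(1-t)Du_i+tDw_i,\\
e^{K(z_j-z_i)}&=(1-t)e^{K(u_j-u_i)}+te^{K(w_j-w_i)}\qquad(j\in\J).
\end{aligned}
\end{equation}
Let $r=\min\{u_i,w_i\}$. For $a=u,w,z$ define a vector $a^\flat$ by
\[
a_j^\flat=a_j-(a_i-r)\quad(j\in\J),\qquad a_l^\flat=u_l+\eta\quad(l\in\J').
\]
Since $0\le a_i-r\le\eta$, we have $\|a^\flat\|\le R+1$. The three vectors agree outside $\I_i=\J\setminus\{i\}$. Moreover, the $i$-th components of $u-u^\flat$ and of $w-w^\flat$ are maximal and nonnegative. Hence \eqref{mix}, \eqref{X} and \eqref{M} give
\begin{align*}
H_i(x,Dz_i,z^\flat)&\le(1-t)H_i(x,Du_i,u^\flat)+tH_i(x,Dw_i,w^\flat)\\
&\le(1-t)H_i(x,Du_i,u)+tH_i(x,Dw_i,w)\\
&\le-t\gl w_i=-\gd e^{K(w_i-z_i)}w_i.
\end{align*}
The components of $z^\flat-\tilde z$ in $\J$ all equal $c-(z_i-r)\ge2\eta$, and those in $\J'$ are at most $2\eta$. Using \eqref{M} again, we obtain
\[
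\gd\tilde z_i+H_i(x,D\tilde z_i,\tilde z)\le\gd\big(z_i-c-e^{K(w_i-z_i)}w_i\big)
\le\gd\big(\eta+R(e^{K\eta}-1)-c\big)\le0.
\]
This holds almost everywhere, which proves the claim.

By Theorem~\ref{comp}, $v_j^\gd\ge z_j-c\ge u_j-\eta-c$ for $j\in\J$ and all $\gd<\gl$. Since $c\to0$ as $\eta\to0$, \eqref{goal} follows.
\end{proof}

\begin{corollary}\label{cases}
Assume \eqref{C}, \eqref{M} and \eqref{E}. The family $v^\gl$ converges uniformly in each of the following cases.
\begin{itemize}
\item[(i)] Each $H_i$ is convex in $(p,(u_j)_{j\ne i})$ for fixed $(x,u_i)$.
\item[(ii)] Each $H_i$ is convex in $p$ and independent of $u_j$ for $j>i$. This includes $m=1$.
\item[(iii)] $H_i=h_i(x,p)+f_i(x,u)$ with $h_i$ convex in $p$; the derivative $D_uf$ is continuous, and is locally Lipschitz in $u$ uniformly in $x$; and each $\pl f_i/\pl u_j$, $j\ne i$, is either identically zero or everywhere negative.
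\item[(iv)] $H$ is of class $C^2$, each $D_p^2H_i$ is positive definite, and each $\pl H_i/\pl u_j$, $j\ne i$, is either identically zero or everywhere negative.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{crit}, with $\J=\emptyset$ in (i) and (ii), and with $\J=\{j\in\I_i: i\to j\}$ in (iii) and (iv). In case (iv), the Hessian of $H_i+C\sum_{j\in\J}u_j^2$ in $(p,(u_j)_{j\in\J})$ is positive definite on a given compact set when $C$ is large.
\end{proof}

Case (i) already contains the convergence theorems of \cite{I1,IJ}.

\section{The necessity of exponential convexity}

From now on we consider systems of the form
\begin{equation}\label{sep}
\gl v_i^\gl+h_i(x,Dv_i^\gl)+f_i(v^\gl)=0\ \ \text{ in }\T^n,\quad i\in\I,
\end{equation}
where $f\in C^1(\R^m,\R^m)$ satisfies
\[\tag{F}\label{F}
\left\{\ \begin{minipage}{0.82\textwidth}
$\pl_jf_i\le0$ for $j\ne i$, \ $\sum_j\pl_jf_i=0$ for all $i$, and for each nonempty proper subset $\J$ of $\I$ there are $i\in\J$ and $j\notin\J$ with $\pl_jf_i\not\equiv0$.
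\end{minipage}\right.
\]
This is a nonlinear version of the irreducible matrices with zero row sums in \cite[Section 5]{I1}. It implies that $\I$ is a single class, that $f(a+t\1)=f(a)$ for $t\in\R$, and that
\begin{equation}\label{mono}
f_j(a)\ge f_j(b)\quad\text{if }a_j-b_j=\max_l(a_l-b_l).
\end{equation}
In particular \eqref{M} holds. When the $h_i$ are convex in $p$, \eqref{X} is a condition on $f$ alone.

\begin{theorem}\label{iff}
Let $n\ge2$ and let $f\in C^1(\R^m,\R^m)$ satisfy \eqref{F}. The following are equivalent.
\begin{itemize}
\item[(i)] $f$ is exponentially convex.
\item[(ii)] For all $h_1,\dots,h_m$ of the form \eqref{H} such that the system \eqref{sep} satisfies \eqref{C} and \eqref{E}, its solutions $v^\gl$ converge pointwise as $\gl\to0+$.
\end{itemize}
\end{theorem}

For example, let $m=2$, $f_1=\varphi_1(u_1-u_2)$ and $f_2=\varphi_2(u_2-u_1)$, where $\varphi_1,\varphi_2\in C^1(\R)$ are nondecreasing and nonconstant. Differentiating $r\mapsto\varphi_i(u_i-K^{-1}\log r)$ shows that (i) has the following meaning: on every bounded interval there is $K>0$ for which both functions $e^{Kt}\varphi_i'(t)$ are nondecreasing. This holds for $\sinh t$, $\arctan t$ and $2t+\sin t$. It fails for $t^3$, and it fails if $\varphi_1'(t)=1+|t|^\alpha$ with $0<\alpha<1$. So the $C^{1,1}$ regularity in Corollary~\ref{cases}(iii) is sharp. The sign alternative there cannot be replaced by the irreducibility of every matrix $Df(u)$, as the coupling
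\[
f(u)=\big(u_1-u_2+(u_1-u_3)^3,\ u_2-u_3,\ u_3-u_1\big)
\]
shows.

We do not know whether Theorem~\ref{iff} holds for $n=1$, or for couplings that are merely continuous. The $h_i$ constructed below are continuous in $x$, as \eqref{H} requires, and no further regularity is claimed.

Theorem~\ref{main} shows that (i) implies (ii). \emph{For the rest of the paper, $f$ satisfies \eqref{F} and is not exponentially convex.} In particular $m\ge2$. We begin with two lemmas. The first finds points where $f$ is very concave in comparison with the strength of the coupling.

\begin{lemma}\label{bad}
After relabeling the components, there is $q^*\in\R^m$ with the following property. For any $N,\kappa>0$ there are $q\in\R^m$, arbitrarily close to $q^*$, and $d\in\R^m$ with $d_1=0$, such that
\begin{gather*}
\frac12\sum_{l\ne1}|\pl_lf_1(q)|\,d_l^2=N,\\
f_1(q+td)-f_1(q)-tDf_1(q)\cdot d\le-\kappa t^2\quad\text{for all small }|t|.
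\end{gather*}
\end{lemma}

\begin{proof}
There are $R>0$ and an index, say $1$, such that for arbitrarily large $K$ the function $f_1$ is not convex in $r=(e^{Ku_l})_{l\ne1}$ on $\|u\|\le R$, for some fixed $u_1$. Fix such a $K$. The restriction $\gamma(t)$ of $f_1$ to some segment $r(t)$, $0\le t\le1$, then lies strictly above its chord somewhere. Choose $\alpha\ne0$ so close to the slope of the chord that $\gamma(t)-\alpha t$ has its maximum at an interior point $t_0$.

Let $q$ be the point of $\R^m$ corresponding to $r(t_0)$, and put $d_1=0$ and $d_l=r_l'/(Kr_l(t_0))$ for $l\neq1$. The point corresponding to $r(t_0+t)$ has components
\[
q_l+K^{-1}\log(1+Ktd_l)=q_l+td_l-\tfrac12Kt^2d_l^2+O(t^3).
\]
Hence $Df_1(q)\cdot d=\alpha\ne0$, and so $N_1:=\frac12\sum_{l\ne1}|\pl_lf_1(q)|d_l^2>0$. Since $f_1\in C^1$,
\[
f_1(q+td)+KN_1t^2+o(t^2)=\gamma(t_0+t)\le f_1(q)+tDf_1(q)\cdot d.
\]
After rescaling $d$ so that $N_1=N$, this gives the required inequality whenever $KN>\kappa$. Take for $q^*$ an accumulation point of the points $q$ as $K\to\infty$.
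\end{proof}

The second lemma provides correctors on the circle $\R/\Z$. Let $e_1=(1,0,\dots,0)$ and $d^0=\1-e_1$.

\begin{lemma}\label{corr}
There are constants $M\ge1$, $N>0$, $r_0\in(0,1)$, functions $U\in C^\infty(\R/\Z,\R^m)$ and $\psi_0\in C^\infty(\R/\Z)$, and functions $T^\vartheta\in C^1([0,1],\R^m)$ depending affinely on $\vartheta\in[0,1]$, such that:
\begin{itemize}
\item[(a)] $U=q^*$ on $[-\frac14,\frac14]$ and $\supp\psi_0\subset(\frac14,\frac34)$;
\item[(b)] $T_j^\vartheta$ extends to a periodic $C^1$ function if $j\ne1$ or $\vartheta=1$, and $T_1^\vartheta(0)\le T_1^\vartheta(1)$ for all $\vartheta$;
\item[(c)] if $\|q\|\le r_0$ and $B=(b_{jl})=Df(U(x)+q)$, then, at $x$,
\[
M(T^\vartheta)'+BT^\vartheta+\tfrac12\vartheta b_{11}\psi_0^2\,e_1\ge2\cdot\1,\qquad (BT^\vartheta)_1+N\ge2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose $U$ as in (a) so that, whenever $j\ne l$ and $\pl_lf_j\not\equiv0$, the function $\pl_lf_j(U)$ is negative somewhere in $(\frac14,\frac34)$. Put $B^*=Df(U)$ and $\bar B=\int_0^1B^*dx$. The matrix $\bar B$ is irreducible, with zero row sums and nonpositive off-diagonal entries. By the Perron-Frobenius theorem, its range is the orthogonal complement of a positive vector. So there are $N_0>0$ and $\tau\in\R^m$ with $\bar B\tau=3\cdot\1-N_0e_1$.

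Since $b_{11}^*\geq0$ is positive somewhere in $(\frac14,\frac34)$, we can choose $\psi_0$ as in (a) with $\frac12\int_0^1b_{11}^*\psi_0^2\,dx=N_0$. Set
\[
T^\vartheta(x)=\tau+\frac1M\int_0^x\big(3\cdot\1-B^*\tau-\tfrac12\vartheta b_{11}^*\psi_0^2\,e_1\big)\,dx'.
\]
Then $T^\vartheta(1)-T^\vartheta(0)=M^{-1}(1-\vartheta)N_0e_1$, which gives (b). For $q=0$, the left side of the first inequality in (c) equals $3\cdot\1+B^*(T^\vartheta-\tau)=3\cdot\1+O(1/M)$. Now choose $M$ large, then $r_0$ small, then $N$ large.
\end{proof}

\section{Construction of the Hamiltonians}

We take $n=2$. A dilation of one variable preserves \eqref{H} and \eqref{C}, so we may work on $(\R/\Z)\times(\R/8\Z)$, with points $(x,y)$, $|y|\le4$.

The following picture motivates the construction and is not used in the proofs. The linearization of our system at a solution $u$ of (P$_0$) describes a switching process that rotates in $x$ and diffuses slowly in $y$. On a short interval $J_k$ the diffusion has intensity $\ep_k^2$, and the concavity found in Lemma~\ref{bad} adds a term like $-\kappa_k\ep_k^2|\pl_y(v-u)|^2$. This term raises $v^\gl$ by a definite amount when $\gl=\ep_k^2$. For discount factors far from all the numbers $\ep_k^2$, the linearization prevails.

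\subsection{Data depending only on $f$}
Fix the objects of Lemma~\ref{corr}, and let $b$ be an upper bound for the diagonal entries of the matrices $B$ in (c). Fix a smooth, odd, nondecreasing function $\mu$ with $\mu(y)\ge y$ on $[0,\frac12]$ and $\mu=1$ on $[\frac12,\infty)$. Put
\[
Q=\|U\|+1,\qquad\Lambda=2Q+4,\qquad C_0=2b\|\mu'\|\|\psi_0\|^2.
\]
Fix a smooth even function $\gs\ge0$, supported in $[-2,2]$ and equal to $\Lambda C_0$ on $[-1,1]$, and let $P=\int_0^2\gs$.

Choose $3=a_1<a_2<\cdots\to4$. Let $I_0=J_0=[0,3]$ and $y_0'=3$. For $k\ge1$ let $I_k=[a_k,a_{k+1}]$, and choose an interval $J_k=[y_k,y_k']$ in the interior of $I_k$ with $0<P|J_k|\le\frac14$. Choose smooth even functions $\theta_k,\chi_k,\omega_k:\R\to[0,1]$ such that, on $[0,\infty)$:
\begin{itemize}
\item $\theta_k=1$ near $J_k$, $\chi_k=1$ on $\supp\theta_k$, and $\supp\chi_k$ lies in the interior of $I_k$;
\item $\omega_k=1$ near $[0,y_k]$ and $\omega_k=0$ near $[y_k',\infty)$.
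\end{itemize}
Set $\phi_k(y)=\omega_k(y)\int_0^y\gs$. Near $J_k$ this function is nonnegative, so $\phi_k'$ vanishes at its zeros there. By compactness there is $\kappa_k>0$ with
\begin{equation}\label{kappa}
N|\phi_k'|\le\tfrac12+\kappa_k\phi_k^2\quad\text{for }|y|\in J_k.
\end{equation}
Let $q^k,d^k$ be given by Lemma~\ref{bad} for $N$ and $\kappa_k$, with $\|q^k-q^*\|\,\|\chi_k\|_{C^1}\le r_0/k$. Here $\|\chi\|_{C^1}=\|\chi\|+\|\chi'\|$. Define
\[
u(x,y)=U(x)+\sum_{k\ge1}\chi_k(y)(q^k-q^*)+\gs(y)\1,\qquad B=(b_{jl})=Df(u).
\]
The terms of the series have disjoint supports and tend to zero in $C^1$. Thus $u$ is $C^1$ on the torus, Lemma~\ref{corr}(c) applies to $B$, and
\begin{equation}\label{usigma}
|u_j-\gs|\le Q\quad\text{for all }j.
\end{equation}
For $|y|<4$ and $0\le x<1$ put
\[
\rho(y)=1-\sum_{k\ge1}\theta_k(y),\qquad T(x,y)=T^{\rho(y)^2}(x),
\]
and extend $T$ periodically in $x$. By Lemma~\ref{corr}(b), each $T_j$ is bounded and lower semicontinuous. The derivative $\pl_yT_j$ exists everywhere, and $\pl_xT_j$ exists unless $(x,y,j)$ belongs to
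\[
Z=\{(0,y,1):\rho(y)<1\}.
\]

\subsection{Small parameters}
Let $\ep_0>\ep_1>\cdots$ be a sequence tending to zero, to be chosen last. Put $\ell_k=y_k-y_{k-1}'\in(0,1)$. Take an even positive function $\ep\in C^1((-4,4))$, nonincreasing on $[0,4)$ and equal to $\ep_k$ on each $J_k$, such that for $k\ge1$
\begin{equation}\label{eps}
|\ep'|\le\frac{2\ep_{k-1}}{\ell_k}\ \text{ on }[y_{k-1}',y_k],\qquad
\ep(y)\ge\frac{\ep_{k-1}}4(y_k-|y|)\ \text{ for }|y|\le y_k.
\end{equation}
On $[y_{k-1}',y_k]$ it is enough to round the two corners of the function $\min\{\ep_{k-1},\max\{\ep_k,2\ep_{k-1}(y_k-y)/\ell_k\}\}$.

Let $\eta_k\in(0,1)$, $k\geq0$, be further parameters. We shall arrange that $\ep\le\eta_k/4$ on $I_k$. Fix $\psi\in C_c^\infty((-1,1))$ with $0\le\psi\le1=\psi(0)$. For $k\ge1$, $|x|\le\frac12$ and $|y|\in I_k$ put $\psi_k(x,y)=\psi(\eta_kx/\ep(y))$. This function vanishes for $\frac14\le|x|\le\frac12$. For $|y|<4$ define
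\[
V=\rho\psi_0\,d^0+\sum_{k\ge1}\chi_k\psi_k\,d^k,\qquad
s(y)=\int_0^y\frac{dy'}{\ep(y')^2},\qquad
S=s\1+\frac V\ep,
\]
and
\begin{gather*}
W_j=-\frac{M\pl_xS_j+(BS)_j}{\pl_yS_j},\\
\Gamma_{jl}=\tfrac12|b_{jl}|(V_l-V_j)^2,\qquad\Gamma_j=\sum_l\Gamma_{jl}.
\end{gather*}
Lemma~\ref{small} will show that $\pl_yS_j>0$. Note that $V_1=0$, so $S_1=s(y)$.

Fix a nondecreasing sequence $A_k\ge\max\{1,\|\psi_0\|,\|d^k\|\}$. For $|y|\in I_k$ we have $|V_j|\le A_k$ and $\Gamma_j\le2bA_k^2$, whatever the small parameters are. We can therefore fix numbers $\beta_k\in(0,\frac12]$, tending to zero and independent of the small parameters, such that
\begin{equation}\label{beta}
\beta_k(1+\|\gs\|_{C^1})\big(\Gamma_j+|T_j|+|\pl_yT_j|\big)\le\tfrac12\quad\text{for }|y|\in I_k,\ k\ge0.
\end{equation}

\begin{lemma}\label{small}
One can choose the $\eta_k$ and numbers $\bar\ep_k>0$ with the following property. If $\ep_k\le\bar\ep_k$ for all $k$, then for all $k\ge0$, $|y|\in I_k$ and $j\in\I$:
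\begin{itemize}
\item[(a)] $\ep$ and $|\ep'|$ are at most $\eta_k/4$;
\item[(b)] $|\ep^2\pl_yS_j-1|$, $\ep^2|\pl_xS_j|$ and $|W_j|$ are at most $\beta_k$;
\item[(c)] if $|\tilde y-y|\le2A_k\ep(y)$, then $|\tilde y|<4$, $|\tilde y-y|\le\beta_k$ and $|\ep(\tilde y)^2/\ep(y)^2-1|\le\beta_k$;
\item[(d)] $Y_j:=s^{-1}(S_j)$ is well defined and increasing in $y$, and $|Y_j-y|\le2A_k\ep(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have
\[
\ep^2\pl_yS_j-1=\ep\pl_yV_j-\ep'V_j,\qquad\ep^2\pl_xS_j=\ep\pl_xV_j,\qquad\ep^2BS=\ep BV.
\]
For $k\geq1$ we also have $\ep|\pl_x\psi_k|\le\eta_k\|\psi'\|$ and $\ep|\pl_y\psi_k|\le|\ep'|\|\psi'\|$. So for $|y|\in I_k$ the three displayed quantities are bounded by $\eta_k+\ep+|\ep'|$ times a constant that depends on $k$ but not on the small parameters. Fix $\eta_k$ small. Then (a) and (b) hold if $\ep$ and $|\ep'|$ are small enough on $I_k$.

If they are also small on the adjacent intervals, (c) follows from the estimate $|\ep(\tilde y)-\ep(y)|\le2A_k\ep(y)\sup|\ep'|$. By (c), $s$ varies by at least $A_k/\ep(y)$ between $y$ and $y\pm2A_k\ep(y)$. Together with (b), this gives (d).

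By \eqref{eps}, the smallness needed for the index $k$ is ensured by an upper bound on $\ep_{\max\{k-2,0\}}$. Each term of the sequence is thus subject to finitely many conditions.
\end{proof}

We fix these $\eta_k$ and assume from now on that $\ep_k\le\bar\ep_k$ for all $k$.

\subsection{The system and its linearization}
Since $\beta_k\to0$, the functions $W_j$ extend continuously by zero to $|y|=4$. For $p=(p_1,p_2)$ define $h_j$ by
\[
h_j(x,y,Du_j+p)=-f_j(u)+\max\{Mp_1+W_jp_2,\ |p|-2P-1\}\qquad(j\ne1).
\]
Define $h_1$ by the same formula, with the additional entry $W_1p_2-(3-|y|)_+$ in the maximum. These Hamiltonians are coercive and of the form \eqref{H}, with $\Xi$ the disjoint union of a circle and two points. The function $u$ is a classical solution of \eqref{sep} with $\gl=0$, so \eqref{E} holds.

Put
\[
F_j[z]=M\pl_xz_j+W_j\pl_yz_j+f_j(u+z)-f_j(u).
\]
A Lipschitz function $u+z$ is a subsolution of \eqref{sep} if and only if, almost everywhere and for all $j$,
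\begin{align}
\gl(u_j+z_j)+F_j[z]&\le0,\label{S1}\\
\gl(u_1+z_1)+F_1[z]-M\pl_xz_1&\le(3-|y|)_+,\label{S2}\\
\gl(u_j+z_j)+f_j(u+z)-f_j(u)+|Dz_j|&\le2P+1.\label{S3}
\end{align}
By Lemma~\ref{bounds} and \eqref{S3}, the functions $v_j^\gl-u_j$, $0<\gl\le1$, have a common Lipschitz constant $L_0$ that does not depend on the sequence $(\ep_k)$.

Define the linear operator
\[
(\cL z)_j=M\pl_xz_j+W_j\pl_yz_j+(Bz)_j,
\]
\emph{with the convention that the first term is omitted at points of $Z$.} We claim that
\begin{equation}\label{LT}
\Gamma_j+(\cL T)_j\ge2+W_j\pl_yT_j\quad\text{for }|y|<4.
\end{equation}
Off $Z$ this follows from the first inequality in Lemma~\ref{corr}(c), because $\Gamma_j\ge0$ and $\Gamma_1\ge\frac12\rho^2b_{11}\psi_0^2$. At a point of $Z$ we have $\chi_k=\psi_k=1$ for some $k\geq1$. Hence $u=q^k$, $V=d^k$ and $\Gamma_1=N$, and the second inequality in Lemma~\ref{corr}(c) applies.

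The definition of $W_j$, together with $\pl_xS_1=0$, gives $\cL S=0$. With a smooth odd function $\phi$ we associate the even $C^2$ function $\Phi$ defined by
\begin{equation}\label{Phi}
\Phi(0)=0,\qquad\Phi'(s(y))=\phi(y),
\end{equation}
so that $\Phi''(s(y))=\phi'(y)\ep(y)^2$. Write $\Phi(S)=(\Phi(S_j))_{j\in\I}$. From $\cL S=0$, $B\1=0$ and Taylor's formula we get
\begin{equation}\label{chain}
\begin{aligned}
(\cL\Phi(S))_j&=\sum_{l\ne j}b_{jl}\big[\Phi(S_l)-\Phi(S_j)-\Phi'(S_j)(S_l-S_j)\big]\\
&=-\sum_{l\ne j}\Gamma_{jl}\,\phi'(\tilde y_l)\,\frac{\ep(\tilde y_l)^2}{\ep(y)^2},
\end{aligned}
\end{equation}
where $\tilde y_l$ lies between $Y_j$ and $Y_l$. Lemma~\ref{small}(c) applies to each $\tilde y_l$.

Finally, for $a\in\R^m$ let $\cR(a)=f(u+a)-f(u)-Ba$. Then $\cR(0)=0$ and, uniformly on the torus,
\begin{equation}\label{rem}
\cR(a+t\1)=\cR(a),\qquad|\cR(a)-\cR(a')|=o(|a-a'|)\ \text{ as }a,a'\to0.
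\end{equation}

\section{The failure of convergence}

In the two lemmas of this section, $k\ge1$ and $\ep_0,\dots,\ep_{k-1}$ are fixed. The symbols $O(\cdot)$ and $o(\cdot)$ refer to the limit $\ep_k\to0$. They are uniform in $(x,y)$ and in the later terms $\ep_{k+1},\ep_{k+2},\dots$.

\begin{lemma}\label{upper}
Let $\gd=\sqrt{\ep_k}$. If $\ep_k$ is small enough, then, for any choice of the later terms,
\[
v_1^\gd(0,0)\le u_1(0,0)-Q-3.
\]
\end{lemma}

\begin{proof}
Put $\bar y=y_k+4A_k\ep_k$, which is less than $4$ for small $\ep_k$. Let $\Phi$ be associated by \eqref{Phi} with $\phi(y)=\bar y\mu(y)-y$, and consider
\[
\zeta=\Phi(S)+T\quad\text{on the strip }\Omega=\{|y|\le y_k\}.
\]

\emph{Step 1: properties of $\zeta$.}
Insert $\phi'=\bar y\mu'-1$ in \eqref{chain}. The terms containing $\mu'$ vanish unless $|y|\le1$. In that case $\ep(\tilde y_l)=\ep(y)$ and $\Gamma_j\le\frac12b\|\psi_0\|^2$, so these terms contribute at least $-C_0$. By \eqref{LT}, \eqref{beta} and Lemma~\ref{small}, the remaining terms and $(\cL T)_j$ together contribute at least $1$. Hence
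\begin{equation}\label{z1}
\Lambda(\cL\zeta)_j\ge\Lambda-\gs\quad\text{on }\Omega.
\end{equation}

Since $Y_j$ is increasing in $y$, we have $|Y_j|\le y_k+2A_k\ep_k$ on $\Omega$. Also $0\le\phi(y)\le\bar y-y$ on $[0,\bar y]$. It follows that $\Phi(S)\ge0$ on $\Omega$. For $\tilde y$ between $Y_j$ and $Y_l$, \eqref{eps} and the inequality $\ep\ge\ep_k$ on $\Omega$ give
\[
|\phi(\tilde y)|\le y_k-|y|+4A_k\ep_k+2A_k\ep(y)\le\Big(\frac4{\ep_{k-1}}+6A_k\Big)\ep(y).
\]
As $|S_l-S_j|\le2A_k/\ep$ and $S(0,0)=0$, we conclude that
\begin{equation}\label{z2}
\zeta_l-\zeta_j=O(1)\ \text{ and }\ \zeta_j\ge-\|T\|\ \text{ on }\Omega,\qquad\zeta_1(0,0)\le\|T\|.
\end{equation}
At $y=\pm y_k$ we have $\pl_yT=0$, $\pm\phi(Y_j)\ge2A_k\ep_k$ and $\pl_yS_j\ge\frac12\ep_k^{-2}$. Therefore
\begin{equation}\label{z3}
\pm\pl_y\zeta_j(x,\pm y_k)\ge1/\ep_k.
\end{equation}

\emph{Step 2: the maximum principle.}
The function $v^\gd-u$ satisfies \eqref{S1} and \eqref{S2} with $\gl=\gd$ almost everywhere. These inequalities are linear in the gradient, with continuous coefficients. By mollification we find a smooth function $w$, with $\|w-(v^\gd-u)\|\le\gd$ and $|Dw_j|\le L_0$, which satisfies them everywhere up to an error $\gd^2$.

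The upper semicontinuous function $w_j-\Lambda\gd\zeta_j$ attains its maximum over $\Omega\times\I$ at some $(x,y,j)$. For small $\ep_k$ we have $\Lambda\gd/\ep_k>L_0$, so \eqref{z3} forces $|y|<y_k$. At this point $\pl_yw_j=\Lambda\gd\pl_y\zeta_j$, and also $\pl_xw_j=\Lambda\gd\pl_x\zeta_j$ unless $(x,y,j)\in Z$. By \eqref{mono}, \eqref{rem} and \eqref{z2},
\[
f_j(u+w)\ge f_j(u+\Lambda\gd\zeta)=f_j(u)+\Lambda\gd(B\zeta)_j+o(\gd).
\]
If $(x,y,j)\notin Z$ we use \eqref{S1}. Otherwise $j=1$ and $|y|>3$, and we use \eqref{S2}. In both cases, division by $\gd$ yields
\[
u_j+w_j+\Lambda(\cL\zeta)_j\le o(1).
\]
By \eqref{z1} and \eqref{usigma}, $w_j(x,y)\le Q-\Lambda+o(1)=-Q-4+o(1)$. Maximality and \eqref{z2} give $w_1(0,0)\le w_j(x,y)+2\Lambda\gd\|T\|$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lower}
Let $\gl=\ep_k^2$. If $\ep_k$ is small enough, then, for any choice of the later terms,
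\[
v^\gl\ge u-(Q+2)\1.
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be associated by \eqref{Phi} with $\phi_k$, and put
\[
z^0=\gl\big(\Phi(S)-\gs T\big).
\]
Recall that $|\phi_k|\le P$ and that $\phi_k$ vanishes near $[y_k',\infty)$. By Lemma~\ref{small}(d), for small $\ep_k$ the function $z^0$ equals one constant multiple of $\1$ on all of $\{|y|\ge y_k'\}$. Since $\rho=1$ near $\supp\gs$, $z^0$ is $C^1$ on the torus. Its first component is independent of $x$ off $\supp\gs$. Thus the convention on $Z$ plays no role, and $F[z^0]=\cL z^0+\cR(z^0)$.

\emph{Step 1: the linear part.}
For $|y|\le y_k$ and small $\ep_k$, the intermediate points in \eqref{chain} satisfy $\phi_k'(\tilde y_l)=\gs(\tilde y_l)$. Hence $\cL z^0=0$ for $3\le|y|\le y_k$. For $|y|\le3$ we have $\pl_yT=0$, and \eqref{chain}, Lemma~\ref{small}, \eqref{beta} and \eqref{LT} give
\begin{equation}\label{lin1}
(\cL z^0)_j\le\gl\Big(\tfrac12-\gs\big(\Gamma_j+(\cL T)_j\big)\Big)\le\gl\big(\tfrac12-2\gs\big).
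\end{equation}
For $|y|\in J_k$ we have $|\tilde y_l-y|\le2A_k\ep_k$. Since $\phi_k'$ vanishes near the ends of $J_k$, only points $\tilde y_l$ with $\ep(\tilde y_l)=\ep_k$ contribute to \eqref{chain}. Therefore
\begin{equation}\label{lin2}
(\cL z^0)_j=-\gl\phi_k'\Gamma_j+o(\gl)\quad\text{for }|y|\in J_k.
\end{equation}

\emph{Step 2: the nonlinear part.}
Let $\mathcal N=\{|y|\le y_k',\ \theta_k(y)=1\}$. On $\{|y|\le y_k'\}\setminus\mathcal N$ the quantity $y_k-|y|$ has a positive lower bound, so $1/\ep=O(1)$ by \eqref{eps}. Hence $z_l^0-z_1^0=O(\gl)$, and $\cR(z^0)=o(\gl)$, everywhere outside $\mathcal N$.

On $\mathcal N$ we have $V=\psi_kd^k$, and Taylor's formula gives
\[
z^0=z_1^0\1+td^k+O(\gl),\qquad t:=\gl\phi_k\psi_k/\ep,\qquad|t|\le P\ep_k.
\]
So $\cR(z^0)=\cR(td^k)+o(\gl)$ by \eqref{rem}. At points of $\mathcal N$ where $\psi_k\ne0$ we have $u=q^k$. By the choice of $q^k$ and $d^k$, for small $\ep_k$,
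\[
\Gamma_1=N\psi_k^2,\qquad\cR_1(td^k)\le-\kappa_kt^2\le0\qquad\text{on }\mathcal N.
\]
For $|y|\in J_k$ we have $t^2=\gl\phi_k^2\psi_k^2$, and \eqref{lin2} and \eqref{kappa} yield
\[
F_1[z^0]\le\gl\psi_k^2\big(N|\phi_k'|-\kappa_k\phi_k^2\big)+o(\gl)\le\tfrac12\gl+o(\gl).
\]
For $j\ne1$ we use only two cruder facts. On $\mathcal N$ we have $\cR_j(td^k)=o(1)\gl\psi_k/\ep$, and for $|y|\in J_k$ we have $\gl|\phi_k'|\Gamma_j=O(\ep_k)\gl\psi_k/\ep$.

Combining these estimates with Step 1, we find a constant $\nu\ge0$, with $\nu=o(1)$, such that on the whole torus
\begin{equation}\label{F0}
F[z^0]\le\gl\big(\tfrac12-2\gs+o(1)\big)\1+\nu\gl\,\frac{\chi_k\psi_k}{\ep}\,d^0.
\end{equation}

\emph{Step 3: removal of the last term.}
For $|x|\le\frac12$ put
\[
G(x,y)=\frac{2\chi_k(y)}{\eta_k}\Big(\int_{-1}^{\eta_kx/\ep(y)}\psi-x\int_{-1}^1\psi\Big).
\]
This defines a $C^1$ function on the torus, and $G=O(1)$. The $x$-derivative of the first integral is $\eta_k\psi_k/\ep$, and its $y$-derivative has modulus at most $|\ep'|\psi_k/\ep$. Since $M\ge1$ and $|W_j\ep'|\le\eta_k/2$ for $|y|\in I_k$, we obtain
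\[
M\pl_xG+W_j\pl_yG\ge\frac{\chi_k\psi_k}\ep-O(1).
\]
By \eqref{eps} with $k+1$ in place of $k$, we have $1/\ep=O(1/\ep_k)$ on $\supp\chi_k$. Hence $\gl|DG|=o(1)$.

Set $z=z^0-\nu\gl G\,d^0$. Then $f(u+z)-f(u+z^0)=o(\gl)$, and \eqref{F0} gives, for small $\ep_k$,
\begin{equation}\label{Fz}
F[z]\le\gl(1-\gs)\1.
\end{equation}

\emph{Step 4: comparison.}
For $|y|\le y_k'$ we have $\ep\ge\ep_k$ and $|DS_j|\le2\ep^{-2}$. Consequently, on the whole torus,
\begin{equation}\label{grad}
|Dz_j|\le2P+o(1),\qquad z_l-z_j=o(1).
\end{equation}
By \eqref{eps} and dominated convergence,
\[
\|z\|\le P\int_0^{y_k'}\frac{\ep_k^2}{\ep(y)^2}\,dy+o(1)=P|J_k|+o(1)\le\tfrac12.
\]
Let $\hat z=z-(Q+\frac32)\1$. By \eqref{usigma}, $u+\hat z\le(\gs-1)\1$. Since $F[\hat z]=F[z]$, \eqref{Fz} shows that $\hat z$ satisfies \eqref{S1}. Off $\supp\gs$, \eqref{S2} follows from \eqref{S1} because $\pl_x\hat z_1=0$. On $\supp\gs$ its left side is $O(\gl)$ and its right side is at least $1$. Finally, \eqref{S3} follows from \eqref{grad}. Thus $u+\hat z$ is a subsolution of \eqref{sep}, and Theorem~\ref{comp} gives $v^\gl\ge u+\hat z\ge u-(Q+2)\1$.
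\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
It remains to show that (ii) fails when $f$ is not exponentially convex. Let $n=2$. Take $\ep_0=\bar\ep_0$, and choose $\ep_k\le\min\{\bar\ep_k,\ep_{k-1}/2\}$ inductively, so small that Lemmas~\ref{upper} and~\ref{lower} both apply. The resulting Hamiltonians are of the form \eqref{H}, the system satisfies \eqref{C} and \eqref{E}, and
\[
\liminf_{\gl\to0+}v_1^\gl(0,0)\le u_1(0,0)-Q-3<u_1(0,0)-Q-2\le\limsup_{\gl\to0+}v_1^\gl(0,0).
\]
For $n>2$, use the same formulas for the $h_j$, with $|p|$ the norm of the full vector $p\in\R^n$. By uniqueness, the solutions are those found for $n=2$, regarded as functions independent of the other variables.
\end{proof}

\end{document}
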